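\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\Qbar{\overline{\Q}}
\def\rmh{\mathrm{h}}
\def\rmM{\mathrm{M}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cX{\mathcal{X}}
\def\bc{\mathbf{c}}
\def\be{\mathbf{e}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\dlog{\mathrm{d}\log}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\bf\Large Optimal bounds for families of Thue equations\\[1mm] twisted by units}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\sc Abstract.}
Let $F_a$ be the twist of a binary form $F_0$ of degree $d\ge3$ by the $a$-th power of a unit $\upsilon$ of infinite order. Let $\lambda_0$ and $\lambda$ be the Mahler measures attached to $F_0$ and $\upsilon$, and let $R$ be the regulator of the underlying field. For the solutions of $|F_a(x,y)|\le m$ with $F_a$ irreducible and $xy\ne0$, Levesque and Waldschmidt obtained an effective bound for $|a|$ which contains the factor $\lambda^{d^2(d+2)/2}$. We prove
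$$
|a|\log\lambda\le(1+\varepsilon)\log m+\kappa\bigl(\log\lambda_0+\min\{R,\log\lambda\}\bigr),
$$
and the same bound for $(d-2)\log\max\{|x|,|y|\}$, with $\kappa$ effectively computable from $d$ and $\varepsilon$. The coefficient of $\log m$ is best possible. The conjecture of Levesque and Waldschmidt on twists by arbitrary units follows. The proof uses the recent effective form of Vojta's inequality. For a fixed form $F_0$ and a fixed field, we also obtain the optimal exponents, ineffectively, from the subspace theorem.

\section{Introduction and the main results}\label{S:intro}

Throughout, $d\ge3$ is an integer and $\varepsilon$ is a positive rational number.

Consider a number field $K$ of degree $d$, with regulator $R$ and complex embeddings $\sigma_1,\dots,\sigma_d$. Take $\alpha\in K^\times$, a unit $\upsilon$ of $K$ of infinite order, and an integer $a_0>0$ such that $a_0\prod_i(X-\sigma_i(\alpha))\in\Z[X]$. These data give the forms
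$$
F_a(X,Y)=a_0\prod_{i=1}^d\bigl(X-\sigma_i(\alpha\upsilon^a)Y\bigr)\in\Z[X,Y]\qquad(a\in\Z)
$$
and the two parameters
$$
\lambda_0=a_0\prod_{i=1}^d\max\{1,|\sigma_i(\alpha)|\},\qquad
\lambda=\prod_{i=1}^d\max\{1,|\sigma_i(\upsilon)|\}.
$$
Given an integer $m\ge1$, we study the triples $(x,y,a)\in\Z^3$ such that
\begin{equation}\label{E:Thue}
0<|F_a(x,y)|\le m,\qquad xy\ne0,\qquad \Q(\alpha\upsilon^a)=K.
\end{equation}
Levesque and Waldschmidt \cite[Theorem 1]{LW} proved that they satisfy
\begin{equation}\label{E:LW}
|a|\le\kappa_0\,\lambda^{d^2(d+2)/2}(R+\log m+\log\lambda_0)\,R\max\{1,\log R\},
\end{equation}
where $\kappa_0$ is effectively computable from $d$. Our main result is the following.

\begin{theorem}\label{T:main}
There is a constant $\kappa_1$, effectively computable from $d$ and $\varepsilon$, such that for every solution of \eqref{E:Thue} the two numbers
$$
|a|\log\lambda+(d-2)\log\min\{|x|,|y|\}\quad\text{and}\quad(d-2)\log\max\{|x|,|y|\}
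$$
are at most
$$
(1+\varepsilon)\log m+\kappa_1\bigl(\log\lambda_0+\min\{R,\log\lambda\}\bigr).
$$
\end{theorem}

In particular,
$$
|a|\le\kappa_1+\frac{(1+\varepsilon)\log m+\kappa_1\log\lambda_0}{\log\lambda}.
$$
Unlike \eqref{E:LW}, this bound decreases as $\lambda$ grows, and it does not involve the regulator. We show in \S\ref{S:examples} that $1+\varepsilon$ cannot be replaced by $1$, that $d-2$ cannot be increased, and that neither of the other two terms can be removed.

The proof gives more. All that it uses about $F_a$ is that its two extreme coefficients, and the field generated by a root, do not depend on $a$. It also covers Thue--Mahler equations. Write $\Delta_K$ for the absolute value of the discriminant of $K$. For a binary form $F$ of degree $d$ with Mahler measure $\rmM(F)$, put
$$
T(F,x,y)=\log\max\Bigl\{\rmM(F)\min\{|x|,|y|\}^{d-2},\ \max\{|x|,|y|\}^{d-2}\Bigr\}.
$$

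\begin{theorem}\label{T:forms}
Let $S$ be a finite, possibly empty, set of primes. There is a constant $\kappa_2$, effectively computable from $d$, $\varepsilon$ and $S$, for which the following holds. Let $F\in\Z[X,Y]$ be a form of degree $d$, irreducible over $\Q$, and let $K$ be the field generated by a root of $F(X,1)$. Let $x,y$ be nonzero integers with no common prime factor in $S$, and let $m$ be the largest divisor of $F(x,y)$ with no prime factor in $S$. Then
\begin{equation}\label{E:forms}
T(F,x,y)\le(1+\varepsilon)\log m+\kappa_2\log\bigl|F(1,0)F(0,1)\Delta_K\bigr|.
\end{equation}
\end{theorem}

\begin{corollary}\label{C:conj}
Let $\alpha$ be an algebraic number. There is a constant $\kappa_3$, effectively computable from $\alpha$ and $\varepsilon$, for which the following holds. Let $\upsilon$ be any unit of $\Q(\alpha)$ such that $\alpha\upsilon$ has degree $d'\ge3$, and let $F$ be the homogenized minimal polynomial of $\alpha\upsilon$ over $\Z$. Then, for all nonzero integers $x,y$,
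$$
\max\{\rmM(F),|x|^{d'-2},|y|^{d'-2}\}\le\kappa_3|F(x,y)|^{1+\varepsilon}.
$$
\end{corollary}

This proves Conjecture 1 of \cite{LW2}, which asks for such an estimate with some effectively computable exponent depending on $\alpha$.

Theorems \ref{T:main} and \ref{T:forms} and Corollary \ref{C:conj} rest on the effective form of Vojta's inequality, a recent result of OpenAI \cite{OA1,OA2} which is so far a preprint with a Lean formalization. We state it as Proposition \ref{P:Vojta} and use it as a black box, without having checked its proof. The resulting constants are given by an algorithm, not by a formula. The optimal exponents themselves do not depend on that result: the next theorem uses only the subspace theorem and published consequences of it.

\begin{theorem}\label{T:classical}
Fix $\varepsilon$, $S$, $K$ and an upper bound for $|F(1,0)F(0,1)|$. Then, with the notation of Theorem \ref{T:forms}, the difference $T(F,x,y)-(1+\varepsilon)\log m$ is bounded from above.
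\end{theorem}

The finiteness of the set of solutions, for twists by all the units of $K$, was proved ineffectively in \cite{LW1}. Evertse's lower bound for resultants \cite{Ev2}, applied to $F$ and $XY(yX-xY)$, gives a related ineffective inequality with a much weaker exponent. Besides \eqref{E:LW}, effective bounds were obtained when $K$ has at most one real embedding \cite{LW3}, and under a condition on the sizes of the conjugates of the twisted root \cite{LW2}. For $m=1$, Hilgart and Ziegler \cite{HZ} treated twists with at most $d-2$ exponents under a rank condition. Visser and Ziegler \cite{VZ} bounded the units $\upsilon$ for which $x-\upsilon$ is a unit not conjugate to $\upsilon$; in degree at least $3$, Theorem \ref{T:forms} removes this last restriction. Rational approximations to units of large height were studied by Corvaja and Zannier \cite{CZ}, who found the exceptional role of traces of Pisot numbers.

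Vojta's inequality holds only outside an unspecified subvariety. As in its application to the Skolem problem \cite{Kr}, we therefore descend through subvarieties. The difficulty is to keep the optimal exponents on each of them, since the Roth-type inequality valid at a general point is false on some of them. Steps 4 and 5 of \S\ref{S:proof} deal with this, and they are the main new part of the argument.

We end this section with some notation. The absolute logarithmic height is $\rmh$, and $\log^+t=\max\{0,\log t\}$. Let $L$ be a number field. For a place $v$ of $\Q$ and an embedding $\varphi:L\to\C_v$, where $\C_\infty=\C$, write $|\xi|_\varphi=|\varphi(\xi)|_v$. Let $\Sigma$ be the set of the embeddings above $S\cup\{\infty\}$. For a real function $g$ of $\varphi$, and for $\xi\in L^\times$, put
$$
I(g)=\frac1{[L:\Q]}\sum_{\varphi\in\Sigma}g(\varphi),\qquad
J(g)=\frac1{[L:\Q]}\sum_{\varphi\notin\Sigma}g(\varphi),
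$$
$$
\|\xi\|=\frac1{[L:\Q]}\sum_{v\ne\infty}\ \sum_{\varphi:L\to\C_v}\bigl|\log|\xi|_\varphi\bigr|.
$$
The product formula reads $I(\log|\xi|)+J(\log|\xi|)=0$.

\section{Examples}\label{S:examples}

Let $K\subset\R$ be a totally real field of degree $d$ with no subfield other than $\Q$ and $K$, and take $\alpha=a_0=a=1$. The unit rank is at least $2$, so the units of $K$ are dense in $\R$. Every unit $\upsilon$ with $1<\upsilon<2$ generates $K$, and every convergent $x/y$ of $\upsilon$ satisfies $y\le x\le2y$ and
$$
|F_1(x,y)|\le3^{d-1}\lambda\,y^{d-2}.
$$
Here $R$ and $\lambda_0$ are fixed, while $\lambda$ and $y$ can be arbitrarily large. So the coefficients of $|a|\log\lambda$, of $\log\min\{|x|,|y|\}$ and of $\log\max\{|x|,|y|\}$ in Theorem \ref{T:main} are optimal. Moreover $|F_1(1,1)|\le2^{d-1}\lambda|1-\upsilon|$. Letting $\upsilon$ tend to $1$ shows that the theorem is false for $\varepsilon=0$.

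To see that $\log\lambda_0$ is needed, fix $\upsilon$ and take $\alpha=\upsilon^{1-a}$. Then $F_a$ does not depend on $a$, and $\lambda_0=\lambda^{|a-1|}$.

To see that the last term is needed, take $\alpha=a_0=a=1$ and let $\upsilon$ be a root of $X^{d-2}(X-1)(X-N)+1$. By Hilbert's theorem this polynomial is irreducible for infinitely many $N$. We have $F_1(1,1)=1$, while $\lambda\to\infty$ with $N$.

Finally, let $\upsilon>1$ be a cubic unit with two nonreal conjugates, let $x$ be the trace of $\upsilon^a$, and let $y=1$. As $a\to+\infty$ we have $|1-\upsilon^ay/x|\ll|xy|^{-3/2}$, whereas the exponent in Roth's theorem would be $-1-\varepsilon$. This is the phenomenon which Steps 4 and 5 below have to control.

\section{Auxiliary results}

Varieties are irreducible and defined over $\Qbar\subset\C$. We consider points over number fields $L$ of degree at most a given integer $\nu$, and $L$ is assumed to contain a field of definition of the geometric data. A statement holds for \emph{almost all} points if it holds for all such points outside a computable proper closed subset. The letter $C$ and the symbol $\ll$ denote computable constants, which may depend on the geometric data, on $\nu$, on $S$ and on a small rational number $\delta>0$, but not on $L$ or on the point.

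\subsection{Diophantine tool}

Let $D$ be an effective divisor on a projective variety. Applying $I$ and $J$ to a Weil function of $D$ gives the proximity function $m_D$ and the counting function $N_D$. Both are bounded below off $D$, and their sum is a height $\rmh_D$. We write $\rmh\ge0$ for a height attached to an ample divisor. Such heights on birational varieties are comparable at almost all points.

\begin{proposition}[\cite{OA1,OA2}]\label{P:Vojta}
Let $\cX$ be a smooth projective variety with canonical divisor $K_\cX$, and let $D$ be a reduced divisor on $\cX$ with simple normal crossings. For almost all $\xi\in\cX(L)$,
$$
\rmh_{K_\cX+D}(\xi)\le N_D(\xi)+\delta\,\rmh(\xi)+C(1+\log\Delta_L).
$$
\end{proposition}

This is Vojta's inequality for points of bounded degree \cite{Vo}, with computable constant and exceptional set, in a weakened form: we need neither the truncation of $N_D$ nor the value of the coefficient of $\log\Delta_L$.

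Part (a) of the next lemma is an analogue of the lemma on the logarithmic derivative. The argument for part (b) is due to Silverman \cite{Si}.

\begin{lemma}\label{L:forms}
Let $\cX$ and $D$ be as above, and let $\omega\ne0$ be a form of top degree with $\mathrm{div}(\omega)+D\ge0$.

{\rm(a)} Let $\omega_1,\dots,\omega_l$ be forms of top degree, each a wedge product of logarithmic differentials of rational functions. At almost all points,
$$
I\Bigl(\log^+\max_j|\omega_j/\omega|\Bigr)\le N_D+\delta\,\rmh+C(1+\log\Delta_L).
$$

{\rm(b)} Let $f,g$ be nonzero regular functions on $\cX\setminus D$ whose common zeros have codimension at least $2$. At almost all points,
$$
J\bigl(\log^+\min\{|f|^{-1},|g|^{-1}\}\bigr)\le\delta\,\rmh+CN_D+C(1+\log\Delta_L).
$$
\end{lemma}

\begin{proof}
Choose a birational morphism $\pi:\cX'\to\cX$ with $\cX'$ smooth and projective, and let $D'$ be the reduced preimage of $D$. We may arrange that the divisors of the functions occurring in the $\omega_j$ are supported on a reduced simple normal crossings divisor $D'+D''$. We may also arrange that the fractional ideal $(f,g)$ is invertible, equal to $\mathcal O(-G')$ say.

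The divisor $G=\mathrm{div}(\pi^*\omega)+D'$ is effective and linearly equivalent to $K_{\cX'}+D'$. Since $D'\le\pi^*D$, Proposition \ref{P:Vojta} for $D'+D''$ gives
\begin{equation}\label{E:G}
\rmh_G+m_{D''}\le N_D+\delta\,\rmh+C(1+\log\Delta_L).
\end{equation}
Each $\omega_j$ has at most simple poles, all on $D'+D''$. Hence the polar divisor of $\omega_j/\omega$ is at most $G+D''$. The left side of (a) is therefore at most $m_G+m_{D''}+C$, and (a) follows from \eqref{E:G}.

A component of $G'$ with positive multiplicity either lies in $D'$, or is contracted by $\pi$ onto a subvariety meeting $\cX\setminus D$. In the second case the Jacobian of $\pi$ vanishes along it, so it occurs in $G$. Thus $G'\le c(G+D')$ with $c$ independent of $\delta$. The left side of (b) is then at most $c(\rmh_G+N_D)+C$, and we apply \eqref{E:G} with $\delta/c$.
\end{proof}

\subsection{Values of Laurent polynomials}

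Let $\cB$ be a variety, let $n\ge0$, and put $\cA=\Qbar(\cB)[\eta_1^{\pm1},\dots,\eta_n^{\pm1}]$. For $f\in\cA$, let $\supp f\subset\Z^n$ be the set of exponents occurring in $f$. To a point $(b,\eta)\in(\cB\times\Gm^n)(L)$ we attach
$$
\rmh(\eta)=\sum_i\rmh(\eta_i),\qquad E(b,\eta)=1+\rmh(b)+\log\Delta_L+\sum_i\|\eta_i\|.
$$
An element of $\cA$ and its value at $(b,\eta)$ are denoted by the same letter.

\begin{proposition}\label{P:Laurent}
{\rm(a)} Let $f\in\cA$ and $\bc\in\supp f$. For almost all $(b,\eta)$ and all $\varphi\in\Sigma$,
$$
\log|\eta^\bc/f|_\varphi\le\delta\,\rmh(\eta)+CE(b,\eta).
$$

{\rm(b)} Let $P,Q\in\cA$ be nonzero and coprime. For almost all $(b,\eta)$,
$$
J\bigl(\log^+\min\{|P|^{-1},|Q|^{-1}\}\bigr)\le\delta\,\rmh(\eta)+CE(b,\eta).
$$

{\rm(c)} Let $\gamma_1,\dots,\gamma_d\in\cA$. For almost all $(b,\eta,z)\in\cB\times\Gm^n\times\Gm$,
$$
I\Bigl(\log^+\max_j\Bigl|\frac z{z-\gamma_j}\Bigr|\Bigr)\le\|z\|+\delta\bigl(\rmh(\eta)+\rmh(z)\bigr)+CE(b,\eta).
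$$
\end{proposition}

\begin{proof}
Let $\theta_1,\dots,\theta_s$ be a transcendence basis of $\Qbar(\cB)$. Shrink $\cB$ so that it is smooth and affine, and so that the $\theta_i$ and the nonzero coefficients of the given polynomials are units on it. Let $\overline\cB$ be a smooth compactification with simple normal crossings boundary. We use Lemma \ref{L:forms} with $\cX=\overline\cB\times(\PP^1)^n$, with $D$ the complement of $\cB\times\Gm^n$, and with
$$
\omega=\dlog\theta_1\wedge\dots\wedge\dlog\theta_s\wedge\dlog\eta_1\wedge\dots\wedge\dlog\eta_n.
$$
Here $N_D\le CE(b,\eta)$, so (b) follows from Lemma \ref{L:forms}(b).

We prove (a), for all $\delta$, by induction on the number of terms of $f$. If there is one term, then $\eta^\bc/f$ is a function of $b$, of height $\ll1+\rmh(b)$, and Liouville's inequality applies. Otherwise pick $\bc'\in\supp f$ and $i$ with $c_i'\ne c_i$. Put $g=\eta^{-\bc'}f$ and $f_1=\eta^{\bc'}\eta_i\,\partial g/\partial\eta_i$. Then $f_1$ has fewer terms than $f$, and $\bc\in\supp f_1$. Also $f_1/f=\omega_1/\omega$, where $\omega_1$ is obtained from $\omega$ by replacing $\dlog\eta_i$ with $\dlog g$. Each $\varphi$ has weight at least $1/\nu$ in $I$, so Lemma \ref{L:forms}(a) bounds $\log|f_1/f|_\varphi$ as required.

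For (c), apply Lemma \ref{L:forms}(a) on $\cX\times\PP^1$, adding $z=0$ and $z=\infty$ to $D$. The reference form is $\omega\wedge\dlog z$, and $\omega_j=\omega\wedge\dlog(z-\gamma_j)$. Their ratio is $z/(z-\gamma_j)$, and now $N_D\le\|z\|+CE(b,\eta)$.
\end{proof}

\subsection{Finite covers of subvarieties of a torus}

The exponent of a prime in the discriminant of a number field is bounded in terms of the degree (see \cite[Appendix B.2]{BG}). Hence
\begin{equation}\label{E:disc}
\log\Delta_L\ll\sum_{p\text{ ramified in }L}\log p.
\end{equation}

\begin{lemma}\label{L:structure}
Let $V$ be a normal variety and let $(\gamma_1,\dots,\gamma_d):V\to\Gm^d$ be a finite morphism. One can compute a variety $\cB$, an integer $n\ge0$ and an \'etale morphism $\cB\times\Gm^n\to V$ with the following properties.

{\rm(a)} We have $\gamma_j=\alpha_j\eta^{\be_j}$, where the $\alpha_j$ are units on $\cB$ and the $\be_j\in\Z^n$ span $\Q^n$.

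{\rm(b)} Almost every point of $V$ over a field $L_0$ of degree at most $\nu$ lifts to a point $(b,\eta)$ over a field $L\supset L_0$ of degree at most $C$, with
$$
E(b,\eta)\ll E_0:=1+\log\Delta_{L_0}+\sum_j\|\gamma_j\|.
$$
\end{lemma}

\begin{proof}
We use a theorem of Kawamata \cite[Theorem 27]{Ka}. It provides a subtorus $H$ of $\Gm^d$, a finite \'etale cover $\widetilde V\to V$, and a normal variety $\cB_0$ of logarithmic general type, finite over $\Gm^d/H$, such that $\widetilde V$ is a principal bundle over $\cB_0$ under a torus isogenous to $H$. The map $\widetilde V\to\cB_0$ lies over $\Gm^d\to\Gm^d/H$. By Hilbert's Theorem 90 the bundle is trivial over a dense open subset $\cB$ of $\cB_0$. A unit on $\cB\times\Gm^n$ is a monomial in $\eta$ times a unit on $\cB$, and the map to $\Gm^d$ has finite fibres. This gives (a).

Take a point of $V(L_0)$. As $V$ is finite over $\Gm^d$, the point is integral away from a fixed set of primes and from the primes $p$ above which some $\gamma_j$ is not a unit. The latter satisfy $\sum\log p\ll E_0$. By the Chevalley--Weil theorem, a lift to $\widetilde V$ is defined over an extension $L/L_0$ of bounded degree, unramified away from these primes and another fixed finite set. So $\log\Delta_L\ll E_0$ by \eqref{E:disc}.

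Embed $\Gm^d/H$ in a product of projective lines. Choose a smooth projective model $\cX$ of $\cB_0$ which maps to this product, and on which the reduced preimage $D$ of the boundary has simple normal crossings. Then $K_\cX+D$ is big, because $\cB_0$ is of logarithmic general type. The coordinates of $\Gm^d/H$ are monomials in the $\gamma_j$, so $N_D(b)\le CE_0$. Proposition \ref{P:Vojta}, with $\delta$ small enough, gives $\rmh(b)\ll E_0$ for almost all $b$. Finally, a fixed power of each $\eta_i$ is a monomial in the $\gamma_j/\alpha_j$, so $\|\eta_i\|\ll E_0$.

The geometric objects just used are defined over $\Qbar$, and their required properties can be certified by finite computations. For bigness, one writes a multiple of $K_\cX+D$ as a hyperplane section plus an effective divisor. Since these objects exist, an exhaustive search finds them.
\end{proof}

\section{Proof of Theorem \ref{T:forms}}\label{S:proof}

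Call $(F,x,y)$ \emph{admissible} if it satisfies the hypotheses of Theorem \ref{T:forms} and $|x|\ge|y|$. By symmetry in the two variables, it suffices to treat admissible triples. Let $\gamma_1,\dots,\gamma_d$ be the roots of $F(X,1)$, with $\gamma_1$ of least modulus. Put
$$
z=x/y,\qquad t_j=\gamma_j/z,\qquad u=\log|x|,\qquad w=\log|y|,
$$
$$
T=T(F,x,y),\qquad E=\log|F(1,0)F(0,1)\Delta_K|.
$$
Then $0\le w\le u\le T$, $E\ge1$, $\rmh(\gamma_j)\le T$ and $\|\gamma_j\|\le E$.

To the triple we attach the point $(\gamma_1,\dots,\gamma_d,z)\in\Gm^{d+1}$. We shall prove the following assertion.

\medskip
$(*)$ \emph{For every closed subvariety $Z$ of $\Gm^{d+1}$, one can compute a closed subset $Z'\subsetneq Z$ and a value of $\kappa_2$ such that \eqref{E:forms} holds for all admissible triples whose point lies in $Z\setminus Z'$.}
\medskip

The theorem follows by applying $(*)$ to $\Gm^{d+1}$, then to the components of $Z'$, and so on. The dimension drops each time, so the process ends.

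Fix $Z$. We may assume that the coordinate functions $\gamma_j$ are distinct on $Z$, since otherwise $Z$ contains the point of no admissible triple. The proof of $(*)$ has five steps.

\medskip
{\tt Step 1.} \emph{Parametrization.}
Let $W$ be the closure of the projection of $Z$ to $\Gm^d$. There are two cases.

In the \emph{transcendental case}, $Z=W\times\Gm$, and we let $V$ be the normalization of $W$. In the \emph{algebraic case}, $\Qbar(Z)$ is finite over $\Qbar(W)$, and we let $V$ be the normalization of $W$ in $\Qbar(Z)$.

Outside a proper closed subset of $Z$, a triple gives a point of $V$ over the compositum $L_0$ of a fixed field and the splitting field of $F$. By \eqref{E:disc}, $\log\Delta_{L_0}\ll E$. Lemma \ref{L:structure} lifts this point to a point $(b,\eta)$ over a field $L$ of bounded degree, with
$$
\gamma_j=\alpha_j\eta^{\be_j},\qquad E(b,\eta)\ll E,\qquad\rmh(\eta)\ll T+E.
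$$
So far no parameter $\delta$ is involved.

We now take a small $\delta>0$. We write $g\lesssim g'$ if $g\le g'+c\delta T+CE$, where $c$ and $C$ are computable and independent of the triple, and $c$ is also independent of $\delta$. We write $g\approx g'$ if $g\lesssim g'\lesssim g$. For example, $\log|\theta|_\varphi\approx0$ for any fixed nonzero $\theta\in\Qbar(\cB)$ and any $\varphi\in\Sigma$.

We shall use Proposition \ref{P:Laurent} finitely many times. Every exceptional set that arises has dimension less than $\dim Z$, and we put the closure of its image into $Z'$. It is enough to prove
\begin{equation}\label{E:goal}
T\lesssim\log m,
\end{equation}
because we can then choose $\delta$ with $c\delta\le\varepsilon/(1+\varepsilon)$.

\medskip
{\tt Step 2.} \emph{Reduction to an approximation inequality.}
For each $v\in S\cup\{\infty\}$, choose a root $\rho_v\in\C_v$ of $F(X,1)$ nearest to $z$. Put
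$$
\mu_v=\log^+\frac1{2|1-\rho_v/z|_v},\qquad\mu=\sum_v\mu_v,\qquad\ell=\sum_{j=2}^d\log^+\frac1{|t_j|}.
$$
For $\varphi\in\Sigma$ above $v$, write $\mu_\varphi=\mu_v$. Let $\Sigma_j$ be the set of $\varphi\in\Sigma$ with $\varphi(\gamma_j)=\rho_v$, where $v$ is the place below $\varphi$. These $d$ sets partition $\Sigma$. Since $F$ is irreducible, each of them contains the proportion $1/d$ of the embeddings above each $v$.

We claim that \eqref{E:goal} follows from
\begin{equation}\label{E:key}
\mu\lesssim u+w+\min\{u-w,\ell\}.
\end{equation}

{\tt Proof.}
Proposition \ref{P:Laurent}(a), applied to $\gamma_i-\gamma_j$ for $i\ne j$, gives
$$
\log|t_i-t_j|_\varphi\gtrsim\log\min\{|t_i|_\varphi,|t_j|_\varphi\}.
$$
Let $\varphi\in\Sigma_i$ lie above $v$. If $|1-t_j|_\varphi\ge1/2$, then $|1-t_j|_\varphi\ge\frac13\max\{1,|t_j|_\varphi\}$. If $|1-t_j|_\varphi<1/2$ and $j\ne i$, then $|t_i|_\varphi$ and $|t_j|_\varphi$ lie between $1/2$ and $3/2$, and $2|1-t_j|_\varphi\ge|t_i-t_j|_\varphi$; hence $\log|1-t_j|_\varphi\gtrsim0$. Taking the product over all $j$, we get
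$$
\log|F(x,y)|_v\gtrsim\sum_j\log\max\{|x|_v,|\gamma_jy|_\varphi\}-\mu_v.
$$
For $v\in S$ the sum over $j$ is $\approx0$, since $\max\{|x|_v,|y|_v\}=1$ and $\|\gamma_j\|\le E$. Adding over $v\in S\cup\{\infty\}$ gives
\begin{equation}\label{E:m}
\log m\gtrsim U-\mu,\qquad\text{where }U=\sum_j\log\max\{|x|,|\gamma_jy|\}.
\end{equation}

We have $U\ge du$, and \eqref{E:key} gives $\mu\lesssim2u$. Hence $(d-2)u\lesssim\log m$. Next, for each $j$,
$$
\log\max\{|x|,|\gamma_jy|\}=w+\log^+|\gamma_j|+\min\Bigl\{u-w,\log^+\frac1{|t_j|}\Bigr\}.
$$
Since $|\gamma_1|^d\le|F(0,1)|$, we have $\log|\gamma_1|\lesssim0$, so for $j=1$ the last term is $\approx u-w$. Therefore
$$
U\gtrsim\log\rmM(F)+(d-2)w+u+w+\min\{u-w,\ell\}.
$$
With \eqref{E:key} and \eqref{E:m}, this gives $\log\rmM(F)+(d-2)w\lesssim\log m$. So \eqref{E:goal} holds. \hfill$\Box$

\medskip
{\tt Step 3.} \emph{The transcendental case.}
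We have $z/(z-\gamma_j)=1/(1-t_j)$ and $\|z\|\le u+w$. Proposition \ref{P:Laurent}(c) gives $\mu\lesssim u+w$, which implies \eqref{E:key}.

\medskip
{\tt Step 4.} \emph{The algebraic case: surviving exponents.}
Now $z$ is a rational function on $\cB\times\Gm^n$. Write $z=P/Q$ with $P,Q\in\cA$ nonzero and coprime. For $\bc\in\supp P$, respectively $\bc\in\supp Q$, define a function on $\Sigma$ by
$$
A_\bc(\varphi)=\log|P/\eta^\bc|_\varphi,\qquad\text{respectively}\qquad B_\bc(\varphi)=\log|Q/\eta^\bc|_\varphi.
$$
These functions satisfy
\begin{equation}\label{E:AB}
A_\bc\gtrsim0,\qquad B_\bc\gtrsim0,\qquad I(A_\bc)\lesssim u,\qquad I(B_\bc)\lesssim w.
\end{equation}
The first two inequalities are Proposition \ref{P:Laurent}(a). For the fourth, the product formula and Proposition \ref{P:Laurent}(b) give
$$
I(B_\bc)=J(\log|\eta^\bc/Q|)\lesssim J(\log^+|P/Q|)+J\bigl(\log^+\min\{|P|^{-1},|Q|^{-1}\}\bigr)\lesssim w,
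$$
because $P/Q=x/y$. The third is proved in the same way.

Say that an exponent $\bc$ of $P$ \emph{survives at $j$} if $\bc\in\supp(P-\gamma_jQ)$. Say that an exponent $\bc$ of $Q$ \emph{survives at $j$} if $\bc+\be_j\in\supp(P-\gamma_jQ)$. We claim that
\begin{equation}\label{E:survive}
\begin{aligned}
A_\bc(\varphi)&\gtrsim\mu_\varphi\ \text{ on }\Sigma_j&&\text{if the exponent $\bc$ of $P$ survives at $j$},\\
B_\bc(\varphi)&\gtrsim\mu_\varphi\ \text{ on }\Sigma_j&&\text{if the exponent $\bc$ of $Q$ survives at $j$}.
\end{aligned}
\end{equation}
If $\mu_\varphi=0$, this is contained in \eqref{E:AB}. If $\mu_\varphi>0$ and $\varphi\in\Sigma_j$, then $|1-t_j|_\varphi=\frac12e^{-\mu_\varphi}$ and $|t_j|_\varphi\ge\frac12$. Hence
$$
|P-\gamma_jQ|_\varphi\le e^{-\mu_\varphi}\min\{|P|_\varphi,|\gamma_jQ|_\varphi\},
$$
and \eqref{E:survive} follows from Proposition \ref{P:Laurent}(a) for $f=P-\gamma_jQ$.

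Applying $I$, and using \eqref{E:AB} on the remaining sets $\Sigma_j$, we obtain
\begin{equation}\label{E:count}
\begin{aligned}
k\mu&\lesssim du&&\text{if some exponent of $P$ survives at $k$ indices},\\
k\mu&\lesssim dw&&\text{if some exponent of $Q$ survives at $k$ indices}.
\end{aligned}
\end{equation}

\medskip
{\tt Step 5.} \emph{The algebraic case: proof of \eqref{E:key}.}
Order $\Z^n$ lexicographically, and let $\bp$ and $\bq$ be the largest exponents of $P$ and $Q$. Unless $P$ and $\gamma_jQ$ have the same leading term in $\cA$, the larger of $\bp$ and $\bq+\be_j$ lies in $\supp(P-\gamma_jQ)$.

If the leading terms differ for every $j$, then $\bp$ or $\bq$ survives at each index. In that event \eqref{E:count} gives $d\mu\lesssim d(u+w)$, and we are done.

Otherwise the leading terms agree for exactly one index $i$, since the $\gamma_j$ are distinct monomials of $\cA$. Then $\bp=\bq+\be_i$. Put
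$$
k_+=\#\{j\ne i:\be_j\ge\be_i\},\qquad k_-=\#\{j\ne i:\be_j\le\be_i\}.
$$
The exponent $\bq$ survives at the indices counted by $k_+$, and $\bp$ survives at those counted by $k_-$. Thus
\begin{equation}\label{E:k}
k_+\mu\lesssim dw,\qquad k_-\mu\lesssim du,\qquad k_++k_-\ge d-1.
\end{equation}

(a) Suppose $k_+\ge d/2$. Then $\mu\lesssim2w\le u+w$.

\smallskip
(b) Suppose $k_-\ge d/2$. Then $\mu\lesssim2u$, and it remains to show that $\mu\lesssim u+w+\ell$. Since $\bp=\bq+\be_i$, we have $A_\bp(\varphi)-B_\bq(\varphi)\approx-\log|t_i|_\varphi$. So for $\varphi\notin\Sigma_i$, \eqref{E:survive} gives
\begin{equation}\label{E:b}
\mu_\varphi\lesssim\max\{A_\bp(\varphi),B_\bq(\varphi)\}\lesssim B_\bq(\varphi)+\log^+\frac1{|t_i|_\varphi}.
\end{equation}

Above a prime $v\in S$ with $\mu_v>0$, some $t_j$ has $|t_j|_\varphi=1$, so that $\log|t_i|_\varphi=\log|\gamma_i/\gamma_j|_\varphi\approx0$. Hence $\mu_\varphi\lesssim B_\bq(\varphi)$ for all $\varphi\notin\Sigma_i$ above $S$; when $\mu_v=0$ this follows from \eqref{E:AB}.

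Above $\infty$, the number $\varphi(\gamma_i)$ takes each of the values $\gamma_1,\dots,\gamma_d$ equally often. We use \eqref{E:b} when this value is neither $\rho_\infty$ nor $\gamma_1$, which leaves at least $d-2$ values. For all other $\varphi$ we use $B_\bq\gtrsim0$. Applying $I$, we find
$$
(d-2)\mu\lesssim dw+\ell.
$$
Since $d\ge3$, we have $k_-\ge2$, so $2\mu\lesssim du$. Adding the two inequalities gives $\mu\lesssim u+w+\ell/d$.

\smallskip
(c) Suppose finally that $k_+<d/2$ and $k_-<d/2$. By \eqref{E:k}, both are equal to $k=(d-1)/2$, and $\be_j\ne\be_i$ for $j\ne i$. Let $\bp'$ and $\bq'$ be the smallest exponents of $P$ and $Q$.

If $\bp'<\bq'+\be_i$, then $\bp'$ survives at the $k+1$ indices $j$ with $\be_j\ge\be_i$. So $(k+1)\mu\lesssim du$. Adding $k\mu\lesssim dw$ gives $\mu\lesssim u+w$.

If $\bp'>\bq'+\be_i$, then $\bq'$ survives at the $k+1$ indices $j$ with $\be_j\le\be_i$. So $(k+1)\mu\lesssim dw$. Adding $k\mu\lesssim du$ gives the same conclusion.

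If $\bp'=\bq'+\be_i$, then $\bp+\bq'=\bp'+\bq$, and therefore
$$
A_\bp+B_{\bq'}=A_{\bp'}+B_\bq.
$$
When $\be_j<\be_i$, both $\bp$ and $\bq'$ survive at $j$. When $\be_j>\be_i$, both $\bp'$ and $\bq$ survive at $j$. By \eqref{E:survive}, the function just displayed is $\gtrsim2\mu_\varphi$ outside $\Sigma_i$. Now \eqref{E:AB} gives $2(d-1)\mu\lesssim d(u+w)$, so again $\mu\lesssim u+w$.

\smallskip
This proves \eqref{E:key} in all cases, and with it $(*)$ and Theorem \ref{T:forms}. \hfill$\Box$

\section{Proofs of Theorem \ref{T:main} and Corollary \ref{C:conj}}

In this section the constants implied by $\ll$ are effective and depend only on $d$.

Let $(x,y,a)$ satisfy \eqref{E:Thue}. The form $F_a$ is irreducible over $\Q$, and
$$
|F_a(1,0)F_a(0,1)|=a_0^2\,|\mathrm N_{K/\Q}(\alpha)|\le\lambda_0^2,
$$
$$
\log\rmM(F_a)\ge d\,\rmh(\alpha\upsilon^a)\ge|a|\log\lambda-\log\lambda_0.
$$
So Theorem \ref{T:main} follows from Theorem \ref{T:forms} with $S=\emptyset$, once we show that
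\begin{equation}\label{E:DK}
\log\Delta_K\ll\log\lambda_0+\min\{R,\log\lambda\}.
\end{equation}

Suppose that $K=\Q(\xi_1,\dots,\xi_s)$ with $s\le d+1$. Then $K$ has a primitive element $\sum c_i\xi_i$ with integers $0\le c_i\le d^2$, and $\Delta_K$ divides the discriminant of its minimal polynomial. Hence $\log\Delta_K\ll1+\sum\rmh(\xi_i)$.

Since $K=\Q(\alpha\upsilon^a)$, we may take the generators $\alpha$ and $\upsilon$. We may also take $\alpha$, a generator of the roots of unity of $K$, and a system of fundamental units of heights $\ll R$ (see \cite[\S3.4]{LW}). As $R\gg1$ and $\log\lambda\gg1$ (see \cite[\S3.3]{LW}), these two choices give \eqref{E:DK}. \hfill$\Box$

\medskip
In Corollary \ref{C:conj}, the primitive form $F$ divides the twist by $\upsilon$ of the homogenized minimal polynomial of $\alpha$. Hence $|F(1,0)F(0,1)|$ is bounded in terms of $\alpha$. Moreover $\Delta_{\Q(\alpha\upsilon)}\le\Delta_{\Q(\alpha)}$. It remains to apply Theorem \ref{T:forms}, with $S=\emptyset$, for each of the finitely many possible degrees $d'$. \hfill$\Box$

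\section{Proof of Theorem \ref{T:classical}}

Here we do not use Proposition \ref{P:Vojta}. Keep the notation of \S\ref{S:proof}, with $L$ the Galois closure of $K$. Suppose that $T-(1+\varepsilon)\log m\to\infty$ along a sequence of admissible triples, so that $T\to\infty$. We pass to subsequences freely, and $g\lesssim g'$ now means $g\le g'+o(T)$.

The numbers $F(1,0)\gamma_j$ are algebraic integers of bounded norm. So we may assume that the points $(\gamma_1,\dots,\gamma_d)$ lie in one coset of the group of points with unit coordinates in $L$. We may also assume that their Zariski closure $W$ is irreducible, and that each proper closed subset of $W$ contains only finitely many terms of the sequence. By Laurent's theorem \cite{La}, $W$ is a translate of a subtorus. Hence $\gamma_j=\alpha_j\eta^{\be_j}$, where the $\alpha_j\in L^\times$ are fixed, the coordinates of $\eta$ are units of $L$, and $\rmh(\eta)=O(T)$. No nonzero Laurent polynomial vanishes at infinitely many terms $\eta$.

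Two known results apply to such a sequence. For a fixed Laurent polynomial $f$, for $\bc\in\supp f$ and $\varphi\in\Sigma$, Evertse's theorem on sums of $S$-units \cite[Theorem 2]{Ev1} gives $\log|\eta^\bc/f|_\varphi\lesssim0$. For fixed coprime $P$ and $Q$, Levin's theorem on greatest common divisors \cite{Le} gives $J(\log^+\min\{|P|^{-1},|Q|^{-1}\})\lesssim0$. These replace parts (a) and (b) of Proposition \ref{P:Laurent}, so Steps 2, 4 and 5 remain valid.

To replace Step 3 we use a large box of monomials, in the manner of \cite{BCZ}. If $\mu\lesssim u+w$, then \eqref{E:key} holds. Otherwise we may assume that $\mu\ge u+w+\delta T$ for a fixed $\delta$ with $0<\delta<1$. Choose a box $\mathcal C\subset\Z^n$ so large that, for each $j$, we have $\bc+\be_j\in\mathcal C$ for at least $(1-\delta/6)\#\mathcal C$ elements $\bc\in\mathcal C$.

Consider the vector $(x\eta^\bc,y\eta^\bc)_{\bc\in\mathcal C}$. Its coordinates are integers of $L$, and its height is $O(T)$. At each place of $L$ above $S\cup\{\infty\}$, start from the coordinate forms. If the place is given by $\varphi\in\Sigma_j$ with $\mu_\varphi>0$, replace $x\eta^\bc$ by
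$$
x\eta^\bc-\alpha_j\,y\eta^{\bc+\be_j}=x\eta^\bc(1-t_j)
$$
whenever $\bc+\be_j\in\mathcal C$. The resulting linear forms are independent, and we may assume that they are the same along the sequence. Since $u+w\le2T$, the logarithm of the normalized product of their absolute values is at most
$$
\#\mathcal C\,\bigl(u+w-(1-\delta/6)\mu\bigr)\le-\delta T/2.
$$
By the subspace theorem \cite[Corollary 7.2.5]{BG}, a subsequence lies in a fixed hyperplane. This means that $xQ(\eta)=yP(\eta)$ for fixed Laurent polynomials $P$ and $Q$, not both zero. Neither is zero, since otherwise the other would vanish at infinitely many terms. After removing common factors we have $z=P/Q$ with $P,Q$ coprime, and Steps 4 and 5 give \eqref{E:key}.

In both cases Step 2 yields $T\le\log m+o(T)$. This contradicts $T>(1+\varepsilon)\log m$ for large $T$. \hfill$\Box$

\end{document}
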